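\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Doubly exponentially many matroids have the half-plane property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A matroid has the half-plane property if its basis generating
polynomial is stable. Amini and Br\"and\'en constructed $2^{cn^2}$
such matroids on $n$ elements, and doubly exponentially many for
which stability holds after the bases are reweighted. We show that
the growth is doubly exponential without any weights: at least
$2^{3^{\lfloor n/6\rfloor}}$ matroids on $n$ elements have the
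half-plane property. The proof rests on a global lower bound for the
discriminant of a polynomial attached to a binary tree. We also
improve the exponent in the weighted count, and disprove the
conjecture of Choe, Oxley, Sokal and Wagner that transversal matroids
of rank three have the half-plane property.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\C_+$ be the open upper half plane. A polynomial in $n$
variables is called \emph{stable} when it vanishes nowhere on
$\C_+^n$. A matroid $M$ has the \emph{half-plane property} (HPP) when
\[
\sum_{S \text{ a basis of } M} z^S, \qquad \text{where } z^S=\prod_{e\in S} z_e,
\]
is stable. It has the \emph{weak half-plane property} when
$\sum_S a_S z^S$, summed over the bases, is stable for some choice of
nonzero weights $a_S$.

Our subject is the number of matroids with these properties. Both
notions are due to Choe, Oxley, Sokal and Wagner, who showed that
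stability by itself produces a matroid.

\begin{theorem}[Choe-Oxley-Sokal-Wagner, Theorem 7.1 of \cite{COSW}] \label{support}
If $\sum_S a_S z^S$ is homogeneous, multiaffine and stable, then
$\{S : a_S\ne 0\}$ is the set of bases of a matroid.
\end{theorem}

The HPP says that a uniformly random basis is strongly Rayleigh
\cite{BBL}, and examples are hard to come by. They include uniform
and sixth-root-of-unity matroids \cite{COSW}, quaternionic unimodular
matroids \cite{KSa}, and the V\'amos matroid \cite{WW}. Kummer and
Sert \cite{KSe} have classified those with at most eight elements.

Write $h(n)$ for the number of matroids on $[n]=\{1,\dots,n\}$ with
the HPP, and $w(n)$ for the number with the weak HPP. The best
earlier lower bounds that we know of come from the following theorem.

\begin{theorem}[Amini-Br\"and\'en \cite{AB}] \label{ABthm}
Let $H$ be a $d$-uniform hypergraph on $[N]$. Let $V_H$ be the matroid
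on $\{1,1',\dots,N,N'\}$ whose bases are all sets of size $2d$ other
than the sets $e\cup e'$ with $e\in H$. Then $V_H$ has the weak HPP.
When $d=2$ it has the HPP.
\end{theorem}

This gives
\[
\log_2 h(n) \geq \left(\tfrac18-o(1)\right)n^2, \qquad
\log_2\log_2 w(n) \geq \left(\tfrac12-o(1)\right)n.
\]
For comparison, $[n]$ carries at most $2^{2^n}$ matroids, and Nelson
\cite{Nelson} proved that for $n\geq 12$ at most $2^{n^3/4}$ of them
are representable over a field. So the question left by Theorem
\ref{ABthm} is whether the HPP defines a small class, like the
representable matroids, or a doubly exponential one. We answer it as
follows.

\begin{theorem} \label{main}
For $n\geq 6$,
\[
h(n) \geq 2^{3^{\lfloor n/6\rfloor}}.
\]
In particular $\log\log h(n)=\Theta(n)$. Moreover, for $r\geq2$ and
$n\geq 4r$, the number $h(n,r)$ of rank $r$ matroids on $[n]$ with the
HPP satisfies
\[
\log_2 h(n,r) \geq \big\lfloor \sqrt{n/r}\big\rfloor^{r}.
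\]
\end{theorem}

By Nelson's bound, almost every matroid with the HPP is therefore
non-representable. The same examples show that the HPP does not
remove the classical oracle lower bound of Lov\'asz \cite{Lovasz} and
Jensen-Korte \cite{JK} for matroid parity.

\begin{corollary} \label{oracle}
Let $6\mid n$. Suppose a matroid on $n$ elements is given by an
independence oracle and is promised to have the HPP. A deterministic
algorithm needs at least $3^{n/6}$ queries in the worst case to count
its bases. It needs as many to decide, for a given partition of the
ground set into pairs, whether some basis is a union of pairs.
\end{corollary}

As in \cite{AB}, we start from one fixed matroid and delete an
arbitrary subfamily from a large family of its bases. The new
ingredient is the starting matroid, which is not uniform but is built
from a tree.

Fix $k\geq 2$ and a rooted binary tree with leaf set $[k]$. We
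identify a node with the set of leaves below it, so each node that is
not a leaf is the disjoint union of its two children. Let
$E_1,\dots,E_k$ be disjoint finite sets, each with at least two
elements. Put $E_A=\bigcup_{i\in A}E_i$ and $E=E_{[k]}$. Define
$b(z)=\sum_S z^S$, where $S$ runs over the $k$-subsets of $E$ with
\begin{equation} \label{balanced}
|A|-1\leq |S\cap E_A|\leq |A|+1 \quad \text{for every node } A.
\end{equation}
These sets include all \emph{transversals}, that is, all sets meeting
each $E_i$ exactly once.

Let $z_i=(z_e)_{e\in E_i}$ be the $i$-th block of variables and let
$|z_i|$ be its Euclidean norm. A real combination $Q=\sum_S Q_S z^S$
of transversal monomials is a $k$-linear form in $z_1,\dots,z_k$. Its
\emph{injective norm} is
\[
\|Q\| = \max\{|Q(z)| : z\in\R^E,\ |z_1|=\dots=|z_k|=1\}.
\]

\begin{theorem} \label{criterion}
If $\|Q\|\leq 1$, then $b-Q$ is stable. The constant $1$ is sharp for
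every tree and every $Q$: if $\|Q\|>1$, and $Q$ is kept fixed while
sufficiently many new elements are added to each $E_i$, then $b-Q$ is
not stable.
\end{theorem}

The exact value of the constant matters. Deleting a single basis
already means subtracting a form of norm $1$, so no smaller constant
would yield a new matroid.

Theorem \ref{main} uses forms $Q$ with coefficients $0$ and $1$.
Allowing signs raises the exponent $1/2$ of Amini and Br\"and\'en for
the weak property.

\begin{theorem} \label{weak}
As $n\to\infty$,
\[
\log_2\log_2 w(n) \geq \left(\tfrac13\log_2 3-o(1)\right)n
=(0.528\ldots-o(1))\,n.
\]
\end{theorem}

We do not determine the best constant in either exponent. For $h(n)$
it lies between $\frac16\log_2 3=0.264\ldots$ and $1$.

Finally, we look at how much room there is in the choice of starting
matroid. When $k=3$, the polynomial $b$ describes three disjoint lines
in a plane, of any lengths. This matroid is transversal, and it was
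conjectured in \cite[Conjecture 13.16]{COSW} that every transversal
matroid of rank three has the HPP. Choe and Wagner \cite{CW} found a
transversal matroid of rank four without the HPP by showing that it is
not Rayleigh; see also \cite{AJ} for a lattice path matroid without
the HPP. The Rayleigh test cannot succeed in rank three \cite{W3}, and
as far as we know the conjecture has stayed open. It is false for an
elementary reason. Let $L_{m,l}$ be the rank three transversal matroid
formed by $m$ points on a line and $l$ further points in general
position.

\begin{theorem} \label{line}
For $m\geq2$ and $l\geq1$, the matroid $L_{m,l}$ has the HPP if and
only if
\[
(m-4)(l-5)\leq 12.
\]
In particular $L_{8,9}$, which has $17$ elements, does not have the HPP.
\end{theorem}

The proof is in Section \ref{sec:line} and does not use the tree
construction.

\section{Polynomials attached to a tree} \label{sec:tree}

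We will use two standard facts; see \cite{Wagner} for both.

First, stability is preserved when variables are set equal, multiplied
by positive numbers, or shifted by real numbers. Giving real values to
some of the variables produces a polynomial that is stable or
identically zero. In one variable, a real stable polynomial has only
real zeros.

The second fact is the coincidence theorem.

\begin{theorem}[Grace-Walsh-Szeg\H{o}] \label{GWS}
Let $f\in\C[\zeta_1,\dots,\zeta_m]$ be symmetric and multiaffine. For
any $\zeta_1,\dots,\zeta_m\in\C_+$ there is $\zeta\in\C_+$ with
$f(\zeta_1,\dots,\zeta_m)=f(\zeta,\dots,\zeta)$.
\end{theorem}

For a node $A$, consider the subsets $S$ of $E_A$ that satisfy the
inequalities \eqref{balanced} at $A$ and at every node below $A$. Let
$a_A$, $b_A$ and $c_A$ be the sums of $z^S$ over such sets of size
$|A|-1$, $|A|$ and $|A|+1$ respectively. At the root we drop the
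subscript, which agrees with our earlier definition of $b$.

At a leaf $i$ we have
\[
(a_{\{i\}},b_{\{i\}},c_{\{i\}})=(1,e_1(z_i),e_2(z_i)),
\]
where $e_j$ is the $j$-th elementary symmetric polynomial. If $A$ has
children $B$ and $C$, then splitting $S$ into its parts in $E_B$ and
$E_C$ gives
\begin{equation} \label{rec}
\begin{aligned}
a_A &= a_Bb_C+b_Ba_C,\\
b_A &= a_Bc_C+b_Bb_C+c_Ba_C,\\
c_A &= b_Bc_C+c_Bb_C.
\end{aligned}
\end{equation}
We collect the three polynomials into a quadratic
\[
F_A(t)=a_At^2+2b_At+2c_A.
\]
The first lemma locates its zeros when $z$ is complex. The second
bounds its discriminant when $z$ is real.

\begin{lemma} \label{pick}
Let $z\in\C_+^E$. For every node $A$ we have $a_A\ne0$ and
\[
F_A(t)=a_A(t+\al_1)(t+\al_2) \quad \text{for some } \al_1,\al_2\in\C_+.
\]
In particular $a(z)\neq 0$ and $\Im\big(b(z)/a(z)\big)>0$.
\end{lemma}

\begin{proof}
It is enough to show that $a_A\neq0$ and that $F_A(t)\ne0$ whenever
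$\Im t\geq0$. Fix such a $t$. We argue by induction from the leaves.

Let $A=\{i\}$ and $q=|E_i|\geq2$. Then $a_A=1$, and $F_A(t)$ is
symmetric and multiaffine in $z_i$. By Theorem \ref{GWS} there is
$\zeta\in\C_+$ with
\[
F_A(t)=t^2+2q\zeta t+q(q-1)\zeta^2
=\big(t+(q+\sqrt q)\zeta\big)\big(t+(q-\sqrt q)\zeta\big).
\]
Both factors lie in $\C_+$, so $F_A(t)\neq0$.

Now let $A$ have children $B$ and $C$. By induction
\[
F_B(t)=a_B(t+\beta_1)(t+\beta_2), \qquad
F_C(t)=a_C(t+\gamma_1)(t+\gamma_2)
\]
with $a_Ba_C\neq 0$ and $\beta_j,\gamma_j\in\C_+$. Set
\[
\sigma=\frac{b_B}{a_B}=\frac{\beta_1+\beta_2}{2}, \qquad
P=\frac{2c_B}{a_B}=\beta_1\beta_2,
\]
and define $\sigma'$ and $P'$ in the same way from $C$. By \eqref{rec},
\[
\frac{F_A(t)}{a_Ba_C}=(\sigma+\sigma')t^2+(P+P'+2\sigma\sigma')t+(P\sigma'+P'\sigma).
\]
Since $\sigma+\sigma'\in\C_+$, we get $a_A\ne0$. The right side is
symmetric and multiaffine in $(\beta_1,\beta_2)$, and also in
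$(\gamma_1,\gamma_2)$. Applying Theorem \ref{GWS} twice, we find
$\beta,\gamma\in\C_+$ for which it equals
\[
(\beta+\gamma)t^2+(\beta+\gamma)^2t+\beta\gamma(\beta+\gamma)
=(\beta+\gamma)(t+\beta)(t+\gamma)\neq0.
\]
This completes the induction. The last claim holds because
$b/a=(\al_1+\al_2)/2$.
\end{proof}

\begin{lemma} \label{disc}
For $z\in\R^E$ and every node $A$,
\[
b_A^2-2a_Ac_A\geq\prod_{i\in A}|z_i|^2.
\]
\end{lemma}

\begin{proof}
Write $D_A=b_A^2-2a_Ac_A$. At a leaf,
$D_{\{i\}}=e_1(z_i)^2-2e_2(z_i)=|z_i|^2$. If $A$ has children $B$ and
$C$, then \eqref{rec} gives
\[
\begin{aligned}
D_A &= (a_Bc_C+c_Ba_C)^2+b_B^2b_C^2-2a_Bc_Bb_C^2-2a_Cc_Cb_B^2\\
&= D_BD_C+(a_Bc_C-c_Ba_C)^2.
\end{aligned}
\]
So $D_A\geq D_BD_C$, and the lemma follows by induction.
\end{proof}

Lemma \ref{disc} plays the part that refinements of the
Laguerre-Tur\'an and Jensen inequalities play in \cite{AB}. Its
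advantage is that no constant is lost as $k$ grows.

\section{Subtracting a multilinear form} \label{sec:criterion}

We now combine the two lemmas to obtain Theorem \ref{criterion}. The
underlying principle is classical: whether one polynomial interlaces
another is decided by the signs of the second at the zeros of the
first. See \cite{KPV} for its use in several variables.

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume $\|Q\|\leq1$. By Lemma \ref{disc},
\begin{equation} \label{key}
|Q(z)|\leq\prod_{i=1}^k|z_i|\leq|b(z)|
\qquad\text{whenever } z\in\R^E \text{ and } a(z)=0.
\end{equation}

Each coefficient of $Q$ is a value of $Q$ at unit vectors, so it has
absolute value at most $1$. Hence $b-Q$ has nonnegative coefficients.
It is not the zero polynomial, because a set with two elements in
$E_1$, none in $E_2$ and one in each other $E_i$ satisfies
\eqref{balanced} and is not a transversal.

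Fix $y\in(0,\infty)^E$. Take $x\in\R^E$ such that no block $x_i$ is a
multiple of $y_i$. Such $x$ are dense, since $|E_i|\geq2$. Let
$\tilde a(\tau)$, $\tilde b(\tau)$ and $\tilde Q(\tau)$ be the
restrictions of $a$, $b$ and $Q$ to the line $x+\tau y$. The real
polynomial $\tilde a$ has degree $k-1$, with leading coefficient
$a(y)>0$. By Lemma \ref{pick} its zeros are real, and
$\tilde b/\tilde a$ maps $\C_+$ into $\C_+$. A real rational function
with this mapping property has simple poles with negative residues.

Let $\tau_j$ be a zero of $\tilde a$. No block of $x+\tau_jy$ is zero,
so \eqref{key} gives
\[
\tilde b(\tau_j)\ne0 \qquad\text{and}\qquad
|\tilde Q(\tau_j)|\leq|\tilde b(\tau_j)|.
\]
The first statement shows that $\tau_j$ is a pole of
$\tilde b/\tilde a$, and so a simple zero of $\tilde a$. The residue of
$(\tilde b-\tilde Q)/\tilde a$ at $\tau_j$ is that of
$\tilde b/\tilde a$ multiplied by
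$1-\tilde Q(\tau_j)/\tilde b(\tau_j)$, and this factor is nonnegative
by the second statement. Therefore
\[
\frac{\tilde b(\tau)-\tilde Q(\tau)}{\tilde a(\tau)}
=\frac{b(y)-Q(y)}{a(y)}\,\tau+\kappa-\sum_{j=1}^{k-1}\frac{\rho_j}{\tau-\tau_j}
\]
with $\kappa\in\R$ and $\rho_j\geq0$. Putting $\tau=\mathrm{i}$ gives
\[
\Im\,\frac{(b-Q)(x+\mathrm{i}y)}{a(x+\mathrm{i}y)}\geq\frac{b(y)-Q(y)}{a(y)}>0.
\]
The middle term does not depend on $x$, and $a$ has no zeros in
$\C_+^E$. By continuity the inequality holds for all $x\in\R^E$. Thus
$b-Q$ is stable.

For sharpness, assume $\|Q\|>1$. By multilinearity we can give the
original variables real values with
\[
|z_1|=\frac1{k-1},\qquad |z_2|=\dots=|z_k|=1,\qquad Q(z)=-\frac{\|Q\|}{k-1}.
\]
Let $\sigma_1=s$ be a variable and let $\sigma_i=1$ for $i\geq2$.
Suppose each $E_i$ has received at least $N$ new elements. Give $N$ of
the new variables in block $i$ the value $(\sigma_i-e_1(z_i))/N$, and
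give any others the value $0$. Then $b-Q$ becomes a real polynomial
$f_N(s)$ of degree at most two.

As $N\to\infty$, the triple at leaf $i$ tends to
$\big(1,\sigma_i,\tfrac12(\sigma_i^2-|z_i|^2)\big)$. For $i\geq2$ this
is $(1,1,0)$. So in the limit only two kinds of sets contribute to $b$:
the transversals, and the sets that meet the first block twice, miss
one other block, and meet the rest once. Hence
\[
\lim_{N\to\infty}f_N(s)
=s+\frac{k-1}{2}\Big(s^2-\frac1{(k-1)^2}\Big)+\frac{\|Q\|}{k-1}
=\frac{\big((k-1)s+1\big)^2+2(\|Q\|-1)}{2(k-1)}.
\]
This quadratic has negative discriminant, and so does $f_N$ for large
$N$. Then $f_N$ has nonreal zeros, so $b-Q$ is not stable.
\end{proof}

\section{Counting matroids with the half-plane property} \label{sec:count}

To deduce Theorem \ref{main} we need large families of transversals
whose generating forms have injective norm at most $1$.

\begin{proof}[Proof of Theorem \ref{main}]
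Let $d=\lfloor n/6\rfloor$, $k=2d$ and $E_i=\{i\}\times[3]$. Choose a
tree in which every pair $\{2j-1,2j\}$ is a node. To a word
$u\in[3]^d$ assign the transversal
\[
S_u=\{(2j-1,u_j),\,(2j,u_j) : 1\leq j\leq d\}.
\]
For $W\subseteq[3]^d$ put $Q_W=\sum_{u\in W}z^{S_u}$. For real $z$, the
Cauchy-Schwarz inequality gives
\[
|Q_W(z)|\leq\prod_{j=1}^d\sum_{v=1}^3|z_{(2j-1,v)}|\,|z_{(2j,v)}|
\leq\prod_{i=1}^k|z_i|.
\]
So $b-Q_W$ is stable by Theorem \ref{criterion}. It is homogeneous and
multiaffine, and its coefficients are $0$ and $1$. By Theorem
\ref{support} it is the basis generating polynomial of a matroid
$M_W$, which therefore has the HPP. Different sets $W$ give different
matroids. Adding $n-6d$ loops does not change the polynomial, and we
obtain $h(n)\geq2^{3^d}$.

For the bound in rank $r$, let $m=\lfloor\sqrt{n/r}\rfloor\geq2$. Take
$k=r$, any tree, and $E_i=\{i\}\times[m]\times[m]$. To $u\in[m]^r$
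assign the transversal $\{(i,u_i,u_{i+1}) : 1\leq i\leq r\}$, where
$u_{r+1}=u_1$. Let $Q$ be the sum of the monomials of any subfamily of
these $m^r$ transversals. Let $Z_i$ be the $m\times m$ matrix with
entries $|z_{(i,v,v')}|$; its Frobenius norm is $|z_i|$. By
Cauchy-Schwarz and submultiplicativity of the Frobenius norm,
\[
|Q(z)|\leq\tr(Z_1Z_2\cdots Z_r)\leq\prod_{i=1}^r|z_i|.
\]
As before, this yields $2^{m^r}$ matroids of rank $r$ with the HPP on
$rm^2\leq n$ elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{oracle}]
We use the adversary argument of \cite{Lovasz, JK} on the matroids
$M_W$. Let $M=M_{[3]^d}$, and for a word $u$ let
$M^u=M_{[3]^d\setminus\{u\}}$. Then $M^u$ has exactly one more basis
than $M$, namely $S_u$.

Replacing one element of $S_u$ by another element of the same block
gives a transversal that is not of the form $S_{u'}$, and hence a basis
of $M$. So every proper subset of $S_u$ is independent in $M$. It
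follows that the oracles for $M$ and $M^u$ differ only on the query
$S_u$. An algorithm that makes fewer than $3^d$ queries on $M$ omits
some $S_u$, and then returns the same answer on $M^u$. So it cannot
count bases.

Now pair $(2j-1,v)$ with $(2j,v)$ for all $j$ and $v$. By
\eqref{balanced}, a basis meets $E_{2j-1}\cup E_{2j}$ in one, two or
three elements. A basis that is a union of pairs therefore contains
exactly one pair for each $j$, so it is one of the sets $S_u$. Thus
$M^u$ has such a basis and $M$ has none, and the algorithm cannot
decide this question either.
\end{proof}

\section{Counting matroids with the weak half-plane property} \label{sec:weak}

With random signs, a form of injective norm at most $1$ can involve
$3^{(1-o(1))k}$ of the $3^k$ transversals. We first show how this
implies Theorem \ref{weak}. Throughout the section $E_i=\{i\}\times[3]$,
and we identify transversals with words in $[3]^k$.

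\begin{proof}[Proof of Theorem \ref{weak}]
Let $k=\lfloor n/3\rfloor$. Fix $0<\delta<1/4$ and put
$d=\lceil\delta k\rceil$. Choose a maximal set
$\mathcal C\subseteq[3]^k$ whose words are at pairwise Hamming distance
at least $2d$. The balls of radius $2d$ around its words cover $[3]^k$,
so
\[
|\mathcal C|\geq\frac{3^k}{\binom{k}{2d}3^{2d}}.
\]
For signs $\varepsilon\in\{\pm1\}^{\mathcal C}$ let
$Q_\varepsilon=\sum_{S\in\mathcal C}\varepsilon_Sz^S$.

By Lemma \ref{signs} below, for large $k$ at least half of these forms
have norm at most $1$. For each of them $b-Q_\varepsilon$ is stable, so
its support is a matroid with the weak HPP. The coefficient of $z^S$
for $S\in\mathcal C$ is $0$ if $\varepsilon_S=1$ and $2$ if
$\varepsilon_S=-1$. So the matroid determines $\varepsilon$, and after
adding loops we get $w(n)\geq2^{|\mathcal C|-1}$. The theorem follows
on letting $n\to\infty$ and then $\delta\to0$.
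\end{proof}

\begin{lemma} \label{signs}
With the notation above, if $k$ is large in terms of $\delta$, then
$\|Q_\varepsilon\|\leq1$ for at least half of all $\varepsilon$.
\end{lemma}

The proof is the net argument of Kahane-Salem-Zygmund, together with a
deterministic estimate near the coordinate vectors that keeps the
constant equal to $1$.

\begin{proof}
Let $\Sigma$ be the set of $z\in\R^E$ with $|z_i|=1$ for all $i$. For
$z\in\Sigma$ let $\mu_i$ be the largest absolute value of an entry of
$z_i$. Define $L=L(z)\geq0$ by
\[
e^{-L}=\prod_{i=1}^k\mu_i=\max_{S\in[3]^k}|z^S|,
\]
and let $S_0$ be a word attaining the maximum. Put
\[
L_0=\frac{d^2}{8e^2k}\geq\frac{\delta^2k}{8e^2}.
\]
We take $k$ so large that $L_0\geq1$ and $d\geq2$.

\emph{Points with $L\leq L_0$.} We claim that $|Q_\varepsilon(z)|\leq1$
for all $\varepsilon$. This is clear if $L=0$, so let $L>0$. Let $s_i$
be the sum of the absolute values of the two entries of $z_i$ not used
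by $S_0$. Then $s_i^2\leq2(1-\mu_i^2)\leq-4\log\mu_i$, and hence
$\sum_is_i\leq2\sqrt{kL}$. With $\lambda=d/(2\sqrt{kL})\geq1$ we get
\[
\sum_{\operatorname{dist}(S,S_0)\geq d}|z^S|
\leq\lambda^{-d}\prod_{i=1}^k(1+\lambda s_i)
\leq\Big(\frac e\lambda\Big)^d
=\Big(\frac L{2L_0}\Big)^{d/2}\leq\frac L{2L_0}.
\]
At most one word of $\mathcal C$ is at distance less than $d$ from
$S_0$. Therefore
\[
|Q_\varepsilon(z)|\leq e^{-L}+\frac{L}{2L_0}.
\]
The right side is convex in $L$, and it is at most $1$ both at $L=0$
and at $L=L_0$. This proves the claim.

\emph{Points with $L>L_0$.} Call this set $\Sigma'$. For
$z\in\Sigma'$ let $J$ consist of $d$ indices at which $\mu_i$ is
smallest, so that $\prod_{i\in J}\mu_i\leq e^{-Ld/k}\leq e^{-\delta L_0}$.
A word of $\mathcal C$ is determined by its letters outside $J$. Hence
\[
\sum_{S\in\mathcal C}(z^S)^2
\leq\prod_{i\in J}\mu_i^2\prod_{i\notin J}|z_i|^2\leq e^{-2\delta L_0}.
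\]
For uniformly random signs, Hoeffding's inequality now gives
\[
\mathbb P\big(|Q_\varepsilon(z)|>\tfrac12\big)
\leq2\exp\big(-\tfrac18e^{2\delta L_0}\big),
\]
which is doubly exponentially small in $k$.

Let $\mathcal N$ be a maximal $\frac1{2k}$-separated subset of $\Sigma'$
in the norm $\max_i|z_i|$. Comparing volumes shows
$|\mathcal N|\leq(1+4k)^{3k}$. So for large $k$, with probability at
least $1/2$ we have $|Q_\varepsilon|\leq1/2$ on all of $\mathcal N$.
Suppose this happens. Any $z\in\Sigma'$ is within $\frac1{2k}$ of a
point of $\mathcal N$, and changing one block at a time gives
$|Q_\varepsilon(z)|\leq\frac12+\frac12\|Q_\varepsilon\|$.

Together the two cases give
$\|Q_\varepsilon\|\leq\max\{1,\frac12+\frac12\|Q_\varepsilon\|\}$, and
therefore $\|Q_\varepsilon\|\leq1$.
\end{proof}

\section{Transversal matroids of rank three} \label{sec:line}

It remains to treat a single line with free points added.

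\begin{proof}[Proof of Theorem \ref{line}]
Let $X$ be the set of $m$ collinear points and $Y$ the set of $l$ free
points. The bases of $L_{m,l}$ are the triples that meet $Y$. So
$L_{m,l}$ is the transversal matroid with presentation
$(X\cup Y,\,X\cup Y,\,Y)$, and its basis generating polynomial is
\[
g(x,y)=e_2(x)e_1(y)+e_1(x)e_2(y)+e_3(y).
\]
This is symmetric and multiaffine in $x$, and also in $y$. By Theorem
\ref{GWS}, it is stable if and only if the polynomial obtained by
setting every $x_e=u$ and every $y_e=v$ is stable. That polynomial is
\[
lv\left[\frac{m(m-1)}2u^2+\frac{m(l-1)}2uv+\frac{(l-1)(l-2)}6v^2\right].
\]
The quadratic form in brackets has discriminant
\[
\frac{m(l-1)}{12}\big[3m(l-1)-4(m-1)(l-2)\big]
=\frac{m(l-1)}{12}\big[12-(m-4)(l-5)\big].
\]

Suppose $(m-4)(l-5)\leq12$. The form has nonnegative coefficients and
nonnegative discriminant, so it is a positive multiple of
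$(u+\lambda_1v)(u+\lambda_2v)$ with $\lambda_1,\lambda_2\geq0$. Hence
$g$ is stable.

Suppose $(m-4)(l-5)>12$. Since $m\geq 2$ this forces $l>1$, so the
discriminant is negative. Setting $v=1$ gives a real quadratic in $u$
with nonreal zeros, and $g$ is not stable.
\end{proof}

For $L_{8,9}$ the last quadratic is $252u^2+288u+84=12(21u^2+24u+7)$,
and $24^2-4\cdot21\cdot7=-12$.

\begin{thebibliography}{99}

\bibitem{AJ} P. Alexandersson and A. Jal, \emph{Rook matroids and
log-concavity of $P$-Eulerian polynomials}, preprint, 2024.

\bibitem{AB} N. Amini and P. Br\"and\'en, \emph{Non-representable
hyperbolic matroids}, Adv. Math. \textbf{334} (2018), 417--449.

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett,
\emph{Negative dependence and the geometry of polynomials}, J. Amer.
Math. Soc. \textbf{22} (2009), 521--567.

\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner,
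\emph{Homogeneous multivariate polynomials with the half-plane
property}, Adv. in Appl. Math. \textbf{32} (2004), 88--187.

\bibitem{CW} Y.-B. Choe and D. G. Wagner, \emph{Rayleigh matroids},
Combin. Probab. Comput. \textbf{15} (2006), 765--781.

\bibitem{JK} P. M. Jensen and B. Korte, \emph{Complexity of matroid
property algorithms}, SIAM J. Comput. \textbf{11} (1982), 184--190.

\bibitem{KPV} M. Kummer, D. Plaumann and C. Vinzant, \emph{Hyperbolic
polynomials, interlacers, and sums of squares}, Math. Program.
\textbf{153} (2015), 223--245.

\bibitem{KSa} M. Kummer and D. Sawall, \emph{Three results related to
the half-plane property of matroids}, Algebr. Comb. \textbf{8} (2025),
1--15.

\bibitem{KSe} M. Kummer and B. Sert, \emph{Matroids on eight elements
with the half-plane property and related concepts}, arXiv:2111.09610.

\bibitem{Lovasz} L. Lov\'asz, \emph{The matroid matching problem},
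Algebraic Methods in Graph Theory (Szeged, 1978), North-Holland, 1981,
495--517.

\bibitem{Nelson} P. Nelson, \emph{Almost all matroids are
nonrepresentable}, Bull. Lond. Math. Soc. \textbf{50} (2018), 245--248.

\bibitem{W3} D. G. Wagner, \emph{Rank-three matroids are Rayleigh},
Electron. J. Combin. \textbf{12} (2005), Note 8.

\bibitem{Wagner} D. G. Wagner, \emph{Multivariate stable polynomials:
theory and applications}, Bull. Amer. Math. Soc. \textbf{48} (2011),
53--84.

\bibitem{WW} D. G. Wagner and Y. Wei, \emph{A criterion for the
half-plane property}, Discrete Math. \textbf{309} (2009), 1385--1390.

\end{thebibliography}

\end{document}
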